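\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title[Capillary minimal surfaces of finite genus]{Embedded capillary
minimal surfaces of finite genus in \(\mathbb R^3_+\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a properly embedded capillary minimal surface of finite
topology in \(\R^3_+\) has finite total curvature. For contact angles other
than \(\frac\pi2\), we show that the half-plane and the capillary hairpin
are the only examples of finite genus whose boundary is noncompact and has
finitely many components. For every angle, the only one-ended examples of
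finite topology are half-planes and catenoid truncations. No bound on the
Morse index, the curvature or the area is assumed.
\end{abstract}
\maketitle

\section{Introduction}
Let \(\R^3_+=\{x_3\ge0\}\) and \(\theta\in(0,\pi)\). Throughout, a
\emph{capillary minimal surface} is a smooth, connected, properly embedded
minimal surface \(M\subset\R^3_+\), with a unit normal \(\nu\), such that
\[
 \partial M=M\cap\{x_3=0\}\ne\varnothing,\qquad
 \nu_3=\cos\theta\quad\text{on }\partial M .
\]
It has \emph{finite topology} if it is homeomorphic to a compact surface
with finitely many interior and boundary points removed.

The basic examples are the half-plane, the part of a vertical catenoid
above a horizontal plane, and the capillary hairpin. With
\(c=|\cos\theta|\), Chodosh's parametrization of the hairpin, recorded in
\cite{Lu}, is
\begin{equation}\label{hairpin}
 \bigl(s+c\sinh s\cos t,\ ct+\cosh s\sin t,\
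 \sqrt{1-c^2}\cosh s\cos t\bigr),\quad s\in\R,\ |t|\le\tfrac\pi2 .
\end{equation}
Lu~\cite[Theorem 1]{Lu} characterized the last two surfaces by having Morse
index one. Our results replace the index hypothesis by topological ones.

\begin{theo}\label{noncompact}
Let \(M\) be a capillary minimal surface with \(\theta\ne\frac\pi2\), finite
genus and finitely many boundary components. If \(\partial M\) is
noncompact, then \(M\) is a half-plane or is similar to the hairpin
\eqref{hairpin}.
\end{theo}

\begin{theo}\label{one-end}
Let \(M\) be a capillary minimal surface with any contact angle, finite
topology and one end.
\begin{enumerate}
\item If \(\partial M\) is compact, then \(M\) is a catenoid truncation.
\item If \(\partial M\) is noncompact, then \(M\) is a half-plane.
\end{enumerate}
\end{theo}

Finite index implies finite topology \cite[Theorem 1.4]{HS}. So for
\(\theta\ne\frac\pi2\) and noncompact boundary, Theorem~\ref{noncompact}
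shows that the index is \(0\), \(1\) or \(\infty\).

Theorem~\ref{noncompact} is false at \(\theta=\frac\pi2\), as one sees by
cutting Costa's surface along a plane of symmetry. It is also false with
infinitely many boundary components: the L\'opez--Ros deformation \cite{LR}
of half of a singly periodic Scherk surface has genus zero and is embedded
for \(\theta\) near \(\frac\pi2\).

Both classifications rest on the following structure theorem.

\begin{theo}\label{main}
A capillary minimal surface of finite topology has finite total curvature.
Each interior end is a graph
\begin{equation}\label{interior-exp}
 x_3=a\log|y|+b+\frac{d\cdot y}{|y|^2}+O(|y|^{-2}),\qquad y=(x_1,x_2).
\end{equation}
After a rotation about the \(x_3\)-axis, each boundary end has limiting
normal \((0,-\sin\theta,\cos\theta)\) and is a graph
\begin{equation}\label{boundary-exp}
 x_2=\cot\theta\,x_3+a\log\rho+b+o(1),\qquad
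 \rho^2=x_1^2\sin^2\theta+x_3^2 .
\end{equation}
\end{theo}

For surfaces without boundary, the corresponding results are Collin's
solution of the generalized Nitsche conjecture \cite{Col} (see also
\cite{MR93,CM}), the uniqueness of the helicoid of Meeks--Rosenberg
\cite{MR05}, and Schoen's characterization of the catenoid \cite{Sch}. They
apply by reflection when \(\theta=\frac\pi2\). For other angles the analytic
continuation of \(M\) is not its mirror image, and need not be embedded or
single-valued. The new case of Theorem~\ref{main} is that of a boundary end.
The interior case is due to Collin and Meeks--Rosenberg, and our argument
gives a short proof of it as well.

The closest earlier classifications concern the one-phase Bernoulli problem,
the zero-angle limit for graphs. There the hairpin was found in \cite{HHP},
and planar solutions of finite connectivity were classified in
\cite{KLT,Tra}; see \cite{FFS,TE} for higher dimensions. Here \(M\) is not
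assumed to be a graph, so its Gauss map could have an essential singularity.
We do not classify surfaces with compact boundary and several ends. Our
method is two-dimensional and does not remove the angle restrictions in
\cite[Theorem 2]{Lu}.

\medskip
\noindent\textbf{Strategy and proof outline.}
For Theorem~\ref{main}, positivity of \(x_3\) makes the height differential
meromorphic at each end. Suppose that the Gauss map is not. We apply
Wiman--Valiron theory to its logarithmic derivative and find a connected
region where the level curves are nearly circular spirals. Either this region
converges to a multiple cover of the catenoid, which is ruled out by a
positive Jacobi field, or some of the spirals wind inward and others outward.
In the second case one of them closes up after a turn, and \(M\) is not
embedded. Spiraling level curves were used for ends of finite type by
Hauswirth--P\'erez--Romon \cite{HPR}.

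For Theorems~\ref{noncompact} and~\ref{one-end}, we use Alexandrov reflection
as in \cite{Sch}. The count of boundary ends, the maximum principle for a
linear function, the two reflections and the rotation Jacobi field adapt
Lu's argument in dimensions \(n\ge3\) \cite[Appendix A]{Lu} to ends of
logarithmic growth. We then show that the Gauss map has degree one, which
determines the surface.

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:prelim} fixes the Weierstrass representation and states the
results we quote. Theorem~\ref{main} is proved in Section~\ref{sec:structure},
and Theorems~\ref{noncompact} and~\ref{one-end} in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

Replacing \(\nu\) by \(-\nu\) if necessary, assume \(\theta\le\frac\pi2\). Put
\[
 \kappa=\cot\theta\ge0,\qquad k=\tan\tfrac\theta2,\qquad Z=x_1+ix_2 .
\]
The set \(\R^3_+\setminus M\) has two components, and \(\nu\) points into the
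same one everywhere. The outward conormal \(\mu\) of \(\partial M\) satisfies
\(\partial_\mu x_3=-\sin\theta\). Since the angle is constant, \(\partial M\)
is a line of curvature.

Orient \(M\) so that \(G=(\nu_2-i\nu_1)/(1+\nu_3)\) is meromorphic. The
Weierstrass representation reads
\begin{equation}\label{W}
 dx_3=\Im\omega,\qquad dZ=\tfrac12\bigl(G\omega+\overline{G^{-1}\omega}\bigr),
\end{equation}
where \(\omega\) is holomorphic. The zeros of \(\omega\) are the zeros and
poles of \(G\), with the same orders. On \(\partial M\), the form \(\omega\) is
real and \(|G|=k\). By Schwarz reflection, \(M\) extends analytically across
each boundary point.

Where \(\omega\ne0\), write locally \(\omega=d\zeta\) and \(G=e^{if}\), with
\(\zeta=s+it\) and \(f=\alpha+i\ell\). Up to translation,
\begin{equation}\label{height}
 \begin{gathered}
 x_3=t,\qquad Z_s=\cosh\ell\,e^{i\alpha},\qquad
 Z_t=-i\sinh\ell\,e^{i\alpha},\\
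 \nu=(ie^{i\alpha}\sech\ell,\ \tanh\ell).
 \end{gathered}
\end{equation}
Any holomorphic \(f\) on a disk defines a minimal immersion by
\eqref{height}. We call \(f\) \emph{simple} if this immersion is injective.
Simplicity is preserved by
\(f(\zeta)\mapsto f(\zeta_0+\delta\zeta)+\alpha_0\) for real \(\alpha_0\) and
real \(\delta\ne0\), since the surface changes by a similarity.

We use four known results.

\smallskip\noindent
\textbf{(P)} \cite[Theorem 3.1]{CKMR} On a connected minimal surface with
nonempty boundary, properly immersed in a closed half-space, a bounded
harmonic function that vanishes on the boundary is zero.

\smallskip\noindent
\textbf{(S)} \cite[Proposition 1]{Sch} A complete embedded minimal annular end
of finite total curvature is, outside a compact set, a graph over a plane with
an expansion \eqref{interior-exp}. The expansion may be differentiated.

\smallskip\noindent
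\textbf{(E)} \cite{MPR} A connected, properly embedded minimal surface with
finite genus and compact boundary has at most two limit ends.

\smallskip\noindent
\textbf{(WV)} \cite{Hay} Let \(g\) be a transcendental entire function with
central index \(m(r)\), and let \(w_r\) maximize \(|g|\) on \(|w|=r\). As
\(r\to\infty\) outside a set of finite logarithmic measure,
\[
 m(r)\to\infty,\qquad m(r)\le(\log|g(w_r)|)^2,\qquad
 \frac{g(w_re^{\tau/m(r)})}{g(w_r)}\to e^\tau
\]
locally uniformly in \(\tau\in\C\).

\section{Finite total curvature and the shape of the ends}
\label{sec:structure}

We begin with two obstructions to simplicity. The first uses the standard
construction of a Jacobi field from adjacent sheets.

\begin{lemm}\label{cover}
There is no sequence of simple functions \(f_j\), defined on disks exhausting
\(\C\), with \(f_j(\zeta)\to\zeta\) locally uniformly.
\end{lemm}
\begin{proof}
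After translations, the immersions converge smoothly on compact sets to
\((-i\cosh t\,e^{is},t)\), the universal cover of the catenoid. So on sets
exhausting \(\R^2\) they can be reparametrized as
\[
 (\phi,t)\longmapsto\bigl(R_j(\phi,t)e^{i\phi},t\bigr),\qquad R_j\to\cosh t .
\]
By injectivity, \(v_j=R_j(\phi+2\pi,t)-R_j(\phi,t)\) has no zeros. Both terms
solve the same quasilinear elliptic equation. Hence \(v_j\) solves a linear
equation whose coefficients converge smoothly to those of the linearization
at \(\cosh t\). By Harnack's inequality, a subsequence of \(v_j/v_j(0,0)\)
converges to a positive solution \(v\) of the linearized equation. The normal
component \(u=v\sech t\) is a Jacobi field:
\[
 u_{\phi\phi}+u_{tt}=-2u\sech^2t<0\quad\text{on }\R^2 .
\]
But positive superharmonic functions on \(\R^2\) are constant.
\end{proof}

\begin{lemm}\label{spiral}
Let \(f_j\) be simple functions on a fixed disk about \(0\). Suppose that
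\(N_j\to+\infty\) and \(f_j'/N_j\to F\) uniformly, with
\(F(0)\in\R\setminus\{0\}\). Then \(F\) is constant.
\end{lemm}
\begin{proof}
Suppose not. Replacing \(\zeta\) by \(-\zeta\) if necessary and rescaling
\(N_j\), assume \(F(0)=1\). Write \(f_j=\alpha_j+i\ell_j\), and pass to a
subsequence with \(\ell_j(0)/N_j\to c_0\in[-\infty,\infty]\).

Suppose \(c_0=0\). Since \(\partial_t\ell_j/N_j\to\Re F\), which is positive
near \(0\), there are \(\zeta_j\to0\) with \(\ell_j(\zeta_j)=0\). Then
\(f_j(\zeta_j+\zeta/N_j)-\alpha_j(\zeta_j)\to\zeta\), contrary to
Lemma~\ref{cover}.

Thus \(c_0\ne0\). Let \(\sigma\) be its sign. On a small closed disk \(B\)
about \(0\), we have \(|F-1|\le\frac14\) and \(\sigma\ell_j\to+\infty\)
uniformly. Put \(\gamma=\sigma\Im F+i\Re F\). By \eqref{height},
\[
 \frac{\partial_sZ_j(\zeta+\tau/N_j)}{\partial_sZ_j(\zeta)}
 \longrightarrow e^{\gamma(\zeta)\tau}
\]
uniformly for \(\zeta\in B\) and \(\tau\in[0,4\pi]\). Therefore the curves
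\[
 C_{j,\zeta}(\tau)=1+\gamma(\zeta)N_j\,
 \frac{Z_j(\zeta+\tau/N_j)-Z_j(\zeta)}{\partial_sZ_j(\zeta)}
\]
converge to \(e^{\gamma(\zeta)\tau}\) in \(C^1([0,4\pi])\), uniformly in
\(\zeta\). Each is similar to an arc of a level curve, so it is injective.

For large \(j\), the argument of \(C_{j,\zeta}\) starts at \(0\), has positive
derivative, and reaches \(2\pi\) at a unique time. Let \(r_j(\zeta)>0\) be the
value of \(C_{j,\zeta}\) at that time. Then \(r_j\) is continuous on \(B\), and
\[
 r_j\longrightarrow\exp\Bigl(2\pi\sigma\,\frac{\Im F}{\Re F}\Bigr).
\]
By the open mapping theorem, \(\Im F\) takes both signs on \(B\). So for large
\(j\) there is \(\zeta\in B\) with \(r_j(\zeta)=1=C_{j,\zeta}(0)\). This
contradicts injectivity.
\end{proof}

An \emph{interior end} will mean an end represented by a topological
punctured disk. A \emph{boundary end} is one represented by a half-disk,
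punctured at its center, whose two radii lie in \(\partial M\). The next
result makes no assumption on the rest of \(M\).

\begin{prop}\label{meromorphic}
An interior or boundary end of a capillary minimal surface is conformally a
punctured disk or half-disk, and \(G\) and \(\omega\) are meromorphic at the
puncture.
\end{prop}
\begin{proof}
\emph{Step 1: the height differential.}
An interior end is conformally \(\{r_0<|\xi|\le1\}\). Applying (P) to
\(\log|\xi|\) gives \(r_0=0\). Since \(x_3>0\), B\^ocher's theorem shows that
\(\omega\) has at most a simple pole at \(0\). Put \(w=1/\xi\).

Doubling a boundary end along \(\partial M\) shows that it is conformally
\(\{r_0<|\xi|\le1,\ \Im\xi\ge0\}\). Applying (P) to \((|\xi|^{-2}-1)\Im\xi\)
gives \(r_0=0\). Expand
\[
 x_3=\sum_{n\ge1}\bigl(a_n|\xi|^n+b_n|\xi|^{-n}\bigr)\sin(n\arg\xi).
\]
Since \(x_3\ge0\) and \(|\sin n\phi|\le n\sin\phi\) on \([0,\pi]\), the \(n\)th
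Fourier coefficient is bounded by \(n\) times the first. Thus \(b_n=0\) for
\(n\ge2\), and \(x_3=\Im w\) for \(w=-b_1/\xi+\sum a_n\xi^n\). The boundary
length element is \(|dw|/\sin\theta\), so properness forces \(b_1\ne0\). Hence
a smaller representative of the end is \(\{|w|\ge R,\ \Im w\ge0\}\), with
\(\omega=dw\). Extend \(G\) to \(\{|w|\ge R\}\) by reflection.

In both cases, for large \(|w|\), the function \(G\) has no zeros or poles, and
\[
 \omega=\psi(w)\frac{dw}w,\qquad df=g(w)\frac{dw}w,\qquad g=-iw\frac{G'}{G}.
\]
For an interior end, \(\psi\sim Cw^{-n}\) with \(C\ne0\) and \(n\ge0\). For a
boundary end, \(\psi=w\) and \(g\) is real on the real axis. It suffices to
show that \(g\) is bounded at infinity, for then \(dG/G\) has at most a simple
pole and \(G\) is meromorphic.

\smallskip
\emph{Step 2: at a boundary end, \(g\) has no pole.}
Otherwise \(\alpha'(s)=g(s)/s\) is monotone and bounded away from zero for
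large \(s>0\). Integration by parts shows that \(\int^se^{i\alpha}\) is
bounded. By \eqref{height}, a boundary ray is then bounded in \(\R^3\),
contrary to properness.

\smallskip
\emph{Step 3: the remaining cases.}
Suppose that \(g\) has an essential singularity, or that the end is interior
and \(g\) has a pole of order \(m\). Then there are \(w_j\to\infty\) and
\(m_j\ge1\) such that
\begin{equation}\label{rescale}
 N_j:=\frac{|g(w_j)|}{m_j}\to\infty,\quad
 \frac{g(w_je^{\tau/m_j})}{g(w_j)}\to e^\tau,\quad
 \frac{\psi(w_je^{\tau/m_j})}{\psi(w_j)}\to e^{-\lambda\tau}
\end{equation}
locally uniformly, with \(\lambda\ge0\). For a pole, take \(m_j=m\) and
\(\lambda=n/m\). For an essential singularity, write \(g\) as an entire
function plus \(O(|w|^{-1})\) and use (WV); then \(m_j\to\infty\) and
\(\lambda=0\). At a boundary end, symmetry lets us take \(\Im w_j\ge0\).

Let \(p=g/\psi=df/\omega\). Along a subsequence the arguments of \(g(w_j)\)
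and \(\psi(w_j)\) converge, and
\[
 \frac{p(w_je^{\tau/m_j})}{|p(w_j)|}\longrightarrow
 e^{i\phi_0+(1+\lambda)\tau}
\]
for some real \(\phi_0\). Choose a purely imaginary \(\tau_0\), with
\(|\tau_0|\ge2\), at which this limit is real. Both signs of \(\Im\tau_0\) are
available. At a boundary end, pass to a subsequence on which \(\Re w_j\) does
not change sign, and take the sign that turns \(w_j\) toward the positive
imaginary axis. Then, for large \(j\), the map \(\tau\mapsto w_je^{\tau/m_j}\)
embeds \(\{|\tau-\tau_0|<1\}\) in the interior of \(M\).

By \eqref{rescale}, the functions
\[
 \zeta_j(\tau)=\frac{m_j}{|\psi(w_j)|}\int_{\tau_0}^\tau\omega
\]
converge to a holomorphic function with nonvanishing derivative. They
therefore have convergent inverses on a fixed disk about \(0\). In the
coordinate \(\zeta_j\), a dilated copy of this piece of \(M\) is given by
\eqref{height} with a simple function \(f_j\), and
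\[
 \frac{f_j'}{N_j}=\frac{p}{|p(w_j)|}.
\]
The limit is nonconstant, and it is real and nonzero at \(0\). This
contradicts Lemma~\ref{spiral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{meromorphic}, each end has finite total curvature. For an
interior end, (S) gives \eqref{interior-exp}; the plane is horizontal because
\(x_3\ge0\).

On a boundary end take \(\zeta=w\). Since \(|G|=k\) on the real axis,
\(G(\infty)\) is finite and nonzero. Hence
\begin{equation}\label{f-exp}
 f=\alpha_0-i\log k+\frac\beta\zeta+\frac{\beta_2}{\zeta^2}+\cdots,
 \qquad \alpha_0,\beta,\beta_2,\ldots\in\R .
\end{equation}
Integrating \eqref{W} gives
\begin{equation}\label{Z-exp}
 e^{-i\alpha_0}Z=\frac s{\sin\theta}+\kappa\beta\arg\zeta
 +i\Bigl(-\kappa t+\frac\beta{\sin\theta}\log|\zeta|\Bigr)
 +Z_0+O(|\zeta|^{-1}).
\end{equation}
Rotate so that \(\alpha_0=\pi\). The differential of \(\zeta\mapsto(x_1,x_3)\)
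converges to an isomorphism, so the end is a graph over the exterior of a
half-disk. Equation~\eqref{Z-exp} gives \eqref{boundary-exp} with
\(a=-\beta/\sin\theta\).
\end{proof}

This proof applies to each interior or boundary end separately. We also record
that \(|\nabla\nu|=O(|X|^{-2})\) on a boundary end, by \eqref{f-exp}. Here and
below \(X\) is the position vector.

\section{The classification}\label{sec:class}

The first lemma uses a superharmonic function of the type introduced in
\cite{CKMR}.

\begin{lemm}\label{finite-length}
If \(M\) has an interior end, then \(\partial M\) has finite length.
\end{lemm}
\begin{proof}
Let \(r=|Z|\). The end is a graph \(0<x_3=u\le C\log r\). Put
\(\epsilon=\frac1{4C}\), fix a large regular value \(R\) of \(r\), and let
\[
 M'=M\cap\{r\ge R,\ x_3<u\}.
\]
This set is closed, its inner boundary \(M'\cap\{r=R\}\) is compact, and it
contains \(\partial M\cap\{r\ge R\}\). Define
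\[
 H=\log r-\chi(x_3),\qquad
 \chi(0)=0,\quad\chi'(0)=\epsilon,\quad\chi''(t)=\frac2{R^2+t^2}.
\]
For large \(R\) we have \(\chi'\le2\epsilon\), so \(H\ge\frac12\log r\) and
\(H\) is proper on \(M'\). Minimality gives
\(\Delta\log r\le|\nabla x_3|^2/r^2\). Since \(R^2+x_3^2\le2r^2\) on \(M'\), it
follows that \(\Delta H\le0\). Along \(\partial M\),
\[
 \partial_\mu H\ge\epsilon\sin\theta-R^{-1}\ge\tfrac12\epsilon\sin\theta .
\]
The divergence theorem on \(M'\cap\{H\le T\}\), with \(T\to\infty\), gives
\[
 \tfrac12\epsilon\sin\theta\,\bigl|\partial M\cap\{r\ge R\}\bigr|
 \le\int_{M'\cap\{r=R\}}|\nabla H|<\infty .\qedhere
\]
\end{proof}

We next set up Alexandrov reflection. Let \(\Omega\) be a component of
\(\R^3_+\setminus M\), with outward normal \(N=\pm\nu\) along \(M\). Let \(e\)
be a horizontal unit vector, \(x=\langle X,e\rangle\), and let
\(\sigma_\lambda\) be reflection in \(\{x=\lambda\}\). A pair \((p,\lambda)\)
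with \(p\in M\) and \(x(p)\ge\lambda\) is \emph{good} if
\(\langle N(p),e\rangle>0\) and either \(x(p)=\lambda\) or
\(\sigma_\lambda p\in\Omega\). This is an open condition on such pairs.

\begin{lemm}\label{reflection}
Suppose that every line parallel to \(e\) meets \(\Omega\) in a bounded set,
and that the following hold for both \(e\) and \(-e\).
\begin{enumerate}
\item[(a)] The function \(x\) is unbounded above on \(M\).
\item[(b)] For every \(\epsilon>0\) there is a compact set \(K\) such that all
pairs with \(\lambda\ge\epsilon\) and \(p\notin K\) are good.
\end{enumerate}
Then \(M\) and \(\Omega\) are invariant under \(\sigma_0\), and
\(x\langle N,e\rangle>0\) on \(M\cap\{x\ne0\}\).
\end{lemm}
\begin{proof}
Suppose that some pair with \(\lambda>0\) is not good. By (b), there is such a
pair \((p,\lambda)\) with \(\lambda\) maximal. For every \(q\in M\) with
\(x(q)>\lambda\), maximality gives
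\begin{equation}\label{segment}
 \langle N(q),e\rangle>0,\qquad(q,\sigma_\lambda q)\subset\Omega,
\end{equation}
where parentheses denote the open segment. We claim that \(M\) and
\(M^*=\sigma_\lambda M\) are tangent at \(p^*=\sigma_\lambda p\).

Suppose \(x(p)>\lambda\). Then \(p^*\in M\), and \(M^*\subset\overline\Omega\)
near \(p^*\). This gives tangency if \(p^*\) is an interior point. If
\(p^*\in\partial M\), the boundary curves are tangent, so the horizontal parts
of \(N(p^*)\) and of the reflection of \(N(p)\) are equal or opposite. By
\eqref{segment}, their \(e\)-components are respectively nonpositive and
negative. So the horizontal parts are equal. The vertical parts are equal by
the angle condition.

Suppose \(x(p)=\lambda\). If \(\langle N(p),e\rangle<0\), the ray from \(p\) in
the direction \(e\) enters \(\Omega\) and leaves it at some \(q\). Then
\(p\in(q,\sigma_\lambda q)\), contrary to \eqref{segment}. So \(e\in T_pM\),
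and the claim follows.

Extend both surfaces analytically near \(p^*\) and write them as graphs over
the common tangent plane. If the difference is not identically zero, its
lowest-order term is a homogeneous harmonic polynomial of degree \(n\ge2\). By
\eqref{segment}, this polynomial has one sign on the sector of tangent
directions at \(p^*\) that lead into \(\{x<\lambda,\ x_3>0\}\). So the sector
has angle at most \(\pi/n\). But it contains a half-plane unless
\(p=p^*\in\partial M\). In that case it is a quadrant, and \(e\) is tangent to
\(\partial M\), hence principal. The two second fundamental forms then agree
at \(p\), so \(n\ge3\), which is again impossible.

Thus \(M\) and \(M^*\) agree near \(p^*\). By analyticity, properness and
connectedness, \(M=M^*\). This contradicts (a) and (b).

Hence \eqref{segment} holds with \(\lambda=0\), for both \(e\) and \(-e\).
Suppose \(q\in M\), \(x(q)>0\) and \(\sigma_0q\in\Omega\). Continuing in the
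direction \(-e\), we reach \(q'\in M\) with \(q\in(q',\sigma_0q')\), a
contradiction. So \(\sigma_0q\in M\), and likewise when \(x(q)<0\). Thus
\(\sigma_0M=M\), and \eqref{segment} shows that \(\sigma_0\) preserves
\(\Omega\).
\end{proof}

To check (b), consider a function \(u\) of \(y=(y_1,y_2)\), defined for large
\(r=|y|\) in the plane or in \(\{y_2\ge0\}\). Let \(u_o\) be its odd part in
\(y_1\). We call \(u\) \emph{centered} if \(u\to\infty\) as \(r\to\infty\) and,
for some \(\gamma,C>0\),
\begin{equation}\label{centered}
 \partial_1u\ge\frac{\gamma y_1}{r^2}-\frac C{r^3}\quad(y_1\ge0),\qquad
 |u_o|+r|Du_o|\le\frac C{r^2}.
\end{equation}
In that case \(u(-y_1,y_2)\) is centered too.

\begin{lemm}\label{infinity}
\textup{(i)} After a horizontal translation, a graph \eqref{interior-exp} with
\(a>0\) is centered for every choice of the \(y_1\)-direction. After a
translation in \(x_1\), a graph \eqref{boundary-exp} with \(a>0\) is centered
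as a function of \(y=(x_1,x_3)\).

\textup{(ii)} Let \(u\) be centered and \(\epsilon>0\). There is \(R_1\) such
that \(\partial_1u(y)>0\) when \(y_1\ge\epsilon\) and \(|y|\ge R_1\), and
\[
 u(y)>u(y')\quad\text{when}\quad
 y_1>\lambda\ge\epsilon,\quad y'=(2\lambda-y_1,y_2),\quad|y'|\ge R_1 .
\]
\end{lemm}
\begin{proof}
(i) For an interior end, translate so that \(d=0\).

For a boundary end, \(\alpha_0=\pi\) and \(\beta<0\) in \eqref{f-exp}. A real
translation of \(\zeta\) makes \(\beta_2=0\). Then \(\alpha-\pi\) is odd and
\(\ell\) is even under \(\zeta\mapsto-\bar\zeta\), up to errors
\(O(|\zeta|^{-4})\). By \eqref{height}, the function
\(Y=Z(-\bar\zeta)+\overline{Z(\zeta)}\) satisfies \(dY=O(|\zeta|^{-4})\). It
equals \(2x_1\) on the imaginary axis, so a translation in \(x_1\) gives
\(Y=O(|\zeta|^{-3})\). The graph function satisfies
\[
 Du=\Bigl(\tan\alpha,-\frac{\sinh\ell}{\cos\alpha}\Bigr),\qquad
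 D^2u=O(r^{-2}).
\]
The bounds on \(u_o\) follow. Moreover,
\[
 \partial_1u=\frac{\beta s}{|\zeta|^2}+O(r^{-3}),\qquad
 x_1=-\frac s{\sin\theta}\,(1+o(1))+O(r^{-3}).
\]
For \(|s|\ge t\), the second formula comes from \eqref{Z-exp}. For \(|s|\le t\),
it comes from integrating \(Z_s\) from the imaginary axis. These formulas give
the first bound in \eqref{centered}.

(ii) The first assertion is immediate. Put \(r'=|y'|\) and \(\delta=|y-y'|\),
so that \(r^2-r'^2=2\lambda\delta\). Integrate the even part of \(u\) from
\((|y_1'|,y_2)\) to \(y\). Estimate \(u_o\) either directly or along a path of
length at most \(C\delta\) outside the disk of radius \(r'\). This gives
\[
 u(y)-u(y')\ge\gamma\log\frac r{r'}
 -C\min\Bigl\{\frac\delta{r'^3},\frac1{r'^2}\Bigr\}.
\]
The logarithm is at least \(\log2\) if \(r\ge2r'\), and at least
\(\epsilon\delta/(4r'^2)\) otherwise. So the right side is positive for large
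\(r'\).
\end{proof}

\begin{lemm}\label{linear}
Suppose that, outside a compact set, \(M\) consists of finitely many boundary
ends that are graphs over the \((x_1,x_3)\)-half-plane. Suppose that the one
with largest \(x_2\) is normalized as in Theorem~\ref{main}. If
\(L=x_2-\kappa x_3\) attains its maximum on \(M\), then \(L\) is constant. If
there is only one end, the same holds for the minimum.
\end{lemm}
\begin{proof}
Suppose that the harmonic function \(L\) is nonconstant and has a maximum at
\(p\). Then \(p\in\partial M\). The half-plane \(\{x_3=0,\ x_2>x_2(p)\}\)
misses \(M\) and contains points beyond the last end. So it lies in the
component out of which \(\nu\) points. Hence
\(\nu(p)=(0,-\sin\theta,\cos\theta)\) and \(\nabla L(p)=0\), contrary to Hopf's
lemma. For one end and a minimum, the half-plane \(\{x_3=0,\ x_2<x_2(p)\}\)
lies in the other component, and \(\nu(p)\) is the same vector.
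\end{proof}

\begin{proof}[Proof of Theorem~\ref{one-end}]
Suppose that \(\partial M\) is noncompact. By \eqref{boundary-exp}, \(L\) has a
limit in \([-\infty,\infty]\) at infinity. So it attains its maximum or its
minimum, and \(M\) is a half-plane by Lemma~\ref{linear}.

Suppose that \(\partial M\) is compact. The end is a graph \(x_3=u(y)\) as in
\eqref{interior-exp}. By (P), \(x_3\) is unbounded, so \(a>0\). Center \(u\),
and let \(\Omega\) be the component above the end. We check (b) for any
horizontal \(e\). Let \(p=(y,u(y))\) be far out, and let \(y'\) be the
reflection of \(y\). If \(|y'|\ge R_1\), Lemma~\ref{infinity}(ii) applies. If
\(|y'|\le R_1\), then \((y',u(y))\) lies above the compact set
\(M\cap\{|y|\le R_1\}\), and so belongs to \(\Omega\). The other hypotheses of
Lemma~\ref{reflection} hold because \(u\to\infty\). Thus \(M\) is rotationally
symmetric and nonflat, and is a catenoid truncation.
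\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncompact}]
Here \(\kappa>0\), and \(\partial M\) has a noncompact component.

\smallskip
\emph{Step 1: the ends.}
By Lemma~\ref{finite-length}, \(M\) has no interior end. Only finitely many
ends are approached by \(\partial M\). Any other end would lie in a noncompact
connected subdomain with compact boundary, disjoint from \(\partial M\). By
(E), this subdomain has an isolated end, which is an interior end since the
genus is finite. So there are no other ends. Thus \(M\) has finite topology
and only boundary ends.

Two of the limiting half-planes with nonparallel edges would cross
transversally in \(\{x_3>0\}\), and so would the corresponding ends. We may
therefore assume that all edges are parallel to the \(x_1\)-axis. The ends are
ordered graphs \(x_2=u_j(y)\), where \(y=(x_1,x_3)\). The sign of \(\nu_2\)
alternates from one graph to the next, so the limiting slopes in \(x_3\)
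alternate between \(\pm\kappa\). The ordering makes these slopes nondecreasing.
Hence there are at most two ends.

By Theorem~\ref{one-end}, we may assume that there are two ends \(E_\pm\):
\[
 u_\pm=\pm(\kappa x_3+a_\pm\log\rho)+b_\pm+o(1),\qquad u_-<u_+ .
\]
In \eqref{f-exp}, \(\alpha_0=\pi\) on \(E_+\), \(\alpha_0=0\) on \(E_-\), and
\(a_\pm=-\beta_\pm/\sin\theta\). The normal \(\nu\) points into the region
between the ends.

\smallskip
\emph{Step 2: \(a_+=a_-=a>0\).}
The closed form \(k^{-1}G\omega-\overline{kG^{-1}\omega}\) vanishes along
\(\partial M\). Its integral over a large half-circle in an end tends to
\(-2\pi\beta e^{i\alpha_0}\). Stokes' theorem gives \(\beta_+=\beta_-\), so
\(a_+=a_-=a\). The inequality \(u_-<u_+\) on \(\{x_3=0\}\) gives \(a\ge0\).

Suppose \(a=0\). Then \(\limsup_\infty L=b_+\), so \(L<b_+\) on \(M\) by
Lemma~\ref{linear}. On \(E_+\), equations \eqref{W} and \eqref{f-exp} with
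\(\beta=0\) show that \(L\) is harmonic across \(\zeta=\infty\), with
\[
 L=b_++\frac{\beta_2}{\sin\theta}\Re\frac1\zeta+O(|\zeta|^{-2}).
\]
In the coordinate \(-1/\zeta\), it has a strict boundary maximum with zero
normal derivative. This contradicts Hopf's lemma.

\smallskip
\emph{Step 3: two symmetries.}
Translate in \(x_2\) so that \(u_++u_-\to0\). Apply Lemma~\ref{reflection} in
the \(x_2\)-direction to the region between the ends. Condition (b) holds
because \(u_-<\epsilon\) and \(u_-<2\epsilon-u_+\) far out, and similarly for
the opposite direction. Thus \(M\) is symmetric in \(\{x_2=0\}\), and
\(u_\pm=\pm u\).

Center \(u\) by Lemma~\ref{infinity}(i). Apply Lemma~\ref{reflection} in the
\(x_1\)-direction to the other component, which is \(\{|x_2|>u(y)\}\) for
large \(|y|\). Its hypotheses follow from Lemma~\ref{infinity}(ii) and
\(u\to\infty\), exactly as in the proof of Theorem~\ref{one-end}. So \(M\) is
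also symmetric in \(\{x_1=0\}\), and
\begin{equation}\label{signs}
 x_1\nu_1>0\quad(x_1\ne0),\qquad x_2\nu_2<0\quad(x_2\ne0).
\end{equation}

If a component \(\Gamma\) of \(\partial M\) were closed and enclosed area
\(A\), the divergence theorem would give
\[
 \int_\Gamma x_1\nu_1=\int_\Gamma x_2\nu_2=\pm A\sin\theta,
\]
contrary to \eqref{signs}. Hence \(\partial M\) consists of two noncompact
curves.

\smallskip
\emph{Step 4: \(G\) is bounded.}
Let \(D=M\cap\{x_1>0,\ x_3>0\}\), and consider the rotation Jacobi field
\[
 J=x_1\nu_3-x_3\nu_1 .
\]
It vanishes on \(\{x_1=0\}\) by symmetry, and equals \(x_1\cos\theta\) on
\(\partial M\). On the ends, \(\nu_1\) is odd in \(x_1\) and
\(|\nabla\nu|=O(|X|^{-2})\), so \(|\nu_1|\le C|x_1||X|^{-2}\). Thus \(J>0\) far
out in \(D\). Its negative part \(J_-\) therefore has bounded support and
vanishes on \(\partial D\).

Let \(h\) be the second fundamental form. The positive Jacobi field \(\nu_1\)
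shows that \(\int_D(|\nabla\varphi|^2-|h|^2\varphi^2)\ge0\) for Lipschitz
\(\varphi\) with bounded support that vanish on \(\partial D\). Equality holds
for \(J_-\), so \(J_-\) is a nonnegative Jacobi field on \(D\). By the maximum
principle for \(x_1\), each component of \(D\) is unbounded or reaches
\(\partial M\cap\{x_1>0\}\). So each contains points where \(J>0\), and the
strong maximum principle gives \(J_-=0\).

Hence \(\nu_3>0\) on \(D\). By symmetry, \(\nu_3\ge0\) on \(M\), that is,
\(|G|\le1\).

\smallskip
\emph{Step 5: the Weierstrass data.}
On the conformal compactification \(\overline M\), the function \(\xi=G/k\) is
holomorphic and nonconstant, with modulus one on the boundary. It is a branched
covering of the closed unit disk, of some degree \(n\ge1\), unbranched on the
boundary. At the two punctures, \(\xi=\pm1\).

The \(2n\) preimages of \(\pm i\) are points of \(\partial M\) with
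\(\nu_2=0\). By \eqref{signs}, they lie in \(\{x_2=0\}\). If a boundary curve
meets this plane, reflection acts on it as a nontrivial isometry of a line, so
it meets the plane only once. Hence \(2n\le2\), and \(\xi\) is a global
coordinate on \(\overline M\).

By reflection, \(\omega\) is meromorphic on the \(\xi\)-sphere. Its only poles
are double poles at \(\pm1\), and it vanishes at \(0\) and \(\infty\). So it is
a constant multiple of \(\xi(1-\xi^2)^{-2}d\xi\). Put
\(\xi=\tanh\frac z2\), with \(z=s+it\) and \(|t|\le\frac\pi2\). Since
\(x_3\ge0\) vanishes on the boundary, a dilation gives
\(\omega=i\sin\theta\sinh z\,dz\). Integrating \eqref{W}, with
\(c=\cos\theta\), yields
\[
 X=\bigl(-ct-\cosh s\sin t,\ -s-c\sinh s\cos t,\
 \sin\theta\cosh s\cos t\bigr)
\]
up to translation. This surface is congruent to \eqref{hairpin}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Complete properly
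embedded minimal surfaces in \(\R^3\)}, Duke Math. J. 107 (2001).
\bibitem{Col} P. Collin, \emph{Topologie et courbure des surfaces minimales
proprement plong\'ees de \(\R^3\)}, Ann. of Math. 145 (1997).
\bibitem{CKMR} P. Collin, R. Kusner, W. H. Meeks III and H. Rosenberg,
\emph{The topology, geometry and conformal structure of properly embedded
minimal surfaces}, J. Differential Geom. 67 (2004).
\bibitem{FFS} X. Fern\'andez-Real, E. Florit-Simon and J. Serra, \emph{Finite
index solutions to the Bernoulli problem in three dimensions are axially
symmetric}, arXiv:2605.07913.
\bibitem{HHP} L. Hauswirth, F. H\'elein and F. Pacard, \emph{On an
overdetermined elliptic problem}, Pacific J. Math. 250 (2011).
\bibitem{HPR} L. Hauswirth, J. P\'erez and P. Romon, \emph{Embedded minimal
ends of finite type}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{Hay} W. K. Hayman, \emph{The local growth of power series: a survey
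of the Wiman--Valiron method}, Canad. Math. Bull. 17 (1974).
\bibitem{HS} H. Hong and A. Saturnino, \emph{Capillary surfaces: stability,
index and curvature estimates}, J. Reine Angew. Math. 803 (2023).
\bibitem{KLT} D. Khavinson, E. Lundberg and R. Teodorescu, \emph{An
overdetermined problem in potential theory}, Pacific J. Math. 265 (2013).
\bibitem{LR} F. J. L\'opez and A. Ros, \emph{On embedded complete minimal
surfaces of genus zero}, J. Differential Geom. 33 (1991).
\bibitem{Lu} C. Lu, \emph{Index-one capillary minimal hypersurfaces in
\(\R^n_+\)}, arXiv:2610.24878.
\bibitem{MPR} W. H. Meeks III, J. P\'erez and A. Ros, \emph{The embedded
Calabi--Yau conjecture for finite genus}, Adv. Math. 389 (2021).
\bibitem{MR93} W. H. Meeks III and H. Rosenberg, \emph{The geometry and
conformal structure of properly embedded minimal surfaces of finite topology
in \(\R^3\)}, Invent. Math. 114 (1993).
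\bibitem{MR05} W. H. Meeks III and H. Rosenberg, \emph{The uniqueness of the
helicoid}, Ann. of Math. 161 (2005).
\bibitem{Sch} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of
minimal surfaces}, J. Differential Geom. 18 (1983).
\bibitem{Tra} M. Traizet, \emph{Classification of the solutions to an
overdetermined elliptic problem in the plane}, Geom. Funct. Anal. 24 (2014).
\bibitem{TE} \emph{The one-phase problem: nondegeneracy and uniqueness of
two-ended solutions}, arXiv:2612.09595.
\end{thebibliography}
\end{document}
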